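\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dP}{d_{\mathcal P}}
\newcommand{\dW}{d_{\mathrm{wp}}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Sb}{\overline S}

\begin{document}

\title[Polynomial constants for the pants graph]{The pants graph models Weil--Petersson distance with polynomial constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pants graph of a surface is quasi-isometric to its Teichm\"uller space with the Weil--Petersson metric. We show that the constants of this quasi-isometry grow polynomially with the Euler characteristic. For surfaces of fixed genus with $n$ punctures, the best multiplicative constant is $\sqrt n$ up to a factor of order at most $\log n$. Moreover, pants distance is at most a universal multiple of the fourth power of Weil--Petersson distance, whatever the surface. The proof follows the spine of a moving set of points along a path of hyperbolic metrics.
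\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Bro03}, Brock proved that the pants graph of a surface is quasi-isometric to its Teichm\"uller space with the Weil--Petersson metric. His theorem is the standard way of turning questions about Weil--Petersson distance into combinatorics. Its proof rests on compactness, however, and does not say how the constants depend on the surface.

In this paper we show that the dependence is polynomial. In fixed genus we find the multiplicative constant up to a logarithm, and we also compare the two distances by inequalities that do not involve the surface at all. See Theorems \ref{thm:main} and \ref{thm:uniform} below.

Cavendish and Parlier \cite{CP12} met this problem in their work on the diameter of moduli space, whose order of growth has since been found by Wu \cite{Wu26}. They got around it by adding edges to the pants graph. The problem is also raised by Weber \cite{Web19}. The best effective bounds that we know of are due to Aougab, Taylor, and Webb \cite{ATW}. They control pants distance by convex core volume, with constants of size $\exp(O(g\log g))$ in genus $g$; see the account in \cite[\S1]{BBB23}. Schlenker's upper bound for volume \cite{Sch13} then gives constants of the same size in Brock's theorem.

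Another close result is due to Lackenby and Yazdi \cite{LY24}. They bound pants distance by the logarithm of the intersection number, times a constant quadratic in the Euler characteristic. This does not give a bound in terms of Weil--Petersson distance, which stays bounded under powers of a Dehn twist while intersection numbers grow.

The difficulty is that short pants decompositions are hard to follow along a path in Teichm\"uller space. Their curves can be long when the surface is large, so there may be very many candidates. We follow a local object instead. The way we keep it stable parallels the work of Arana-Herrera and Calderon on the shapes of complementary subsurfaces \cite{AC22}. They encode a hyperbolic surface by a spine, discard the spines near nonmaximal facets of the space of ribbon graphs, and show that the remaining ones keep their combinatorial type under small bi-Lipschitz changes of the metric. One step of our proof uses a local analogue of this scheme, though none of their theorems.

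\subsection*{Statement of the main theorems.}
Let $S$ be a connected, oriented surface of genus $g$ with $n$ punctures. Set
\[
\chi:=2g-2+n,\qquad \xi:=3g-3+n,
\]
and assume that $\xi\geq1$. Denote by $\dP$ the distance in the pants graph of $S$. Pinching the curves of a pants decomposition gives a point in the Weil--Petersson completion of Teichm\"uller space. Denote by $\dW(P,Q)$ the distance between the points given by $P$ and $Q$. Throughout the paper, $C$ stands for a positive universal constant whose value may change from line to line.

\begin{theorem}\label{thm:main}
For every $S$ and all pants decompositions $P,Q$ of $S$,
\[
C^{-1}\,\dW(P,Q)\;\le\;\dP(P,Q)\;\le\;C\,(g+\log\chi)\sqrt{\chi}\;\dW(P,Q)+C\chi^2 .
\]
\end{theorem}

The first inequality is well known, and the content is in the second. The additive term can be removed at some cost in the multiplicative one.

\begin{theorem}\label{thm:uniform}
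Let $P,Q$ be pants decompositions of any surface $S$, and let $k$ be the number of curves of $P$ that are not in $Q$. Then
\[
\dP(P,Q)\le C\,k^{3/2}\,\dW(P,Q)\qquad\text{and}\qquad \dP(P,Q)\le C\,\dW(P,Q)^4 .
\]
\end{theorem}

Let $\kappa(S)$ be the infimum of the numbers $\kappa$ for which $\dP-\kappa\,\dW$ is bounded above.

\begin{corollary}\label{cor:growth}
For every $S$,
\[
C^{-1}\sqrt\chi\;\le\;\kappa(S)\;\le\;C\,(g+\log\chi)\sqrt\chi .
\]
In particular, $\kappa(S)=n^{1/2+o(1)}$ as $n\to\infty$ with $g$ fixed.
\end{corollary}

For closed surfaces this places $\kappa(S)$ between constant multiples of $g^{1/2}$ and $g^{3/2}$. We do not determine the exponent in that case.

\begin{remark}
Brock assigns to a hyperbolic surface $X$ a pants decomposition $P_X$ with short curves. These can be chosen of length at most $C\chi$ \cite[Chapter 5]{Bus92}. By Wolpert's pinching estimate \cite[\S4]{Wol08}, they can then be pinched along a path of length at most $C\chi$. Theorem \ref{thm:main} therefore gives
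\[
C^{-1}\dW(X,Y)-C\chi\;\le\;\dP(P_X,P_Y)\;\le\;C\chi^{3/2}\big(\dW(X,Y)+\chi\big).
\]
\end{remark}

\begin{remark}
Weil--Petersson distance is at most $C\sqrt\chi$ times Teichm\"uller distance \cite{Lin74}. So a pseudo-Anosov map with stretch factor $\lambda$ has stable translation length at most $C(g+\log\chi)\chi\log\lambda$ on the pants graph. On punctured spheres this replaces the factor $n^2$ coming from \cite{LY24} by $n\log n$.
\end{remark}

\subsection*{Main ideas of the proof.}
Choose a finite net in the thick part of a hyperbolic surface. Its spine, or Voronoi graph, is dual to a triangulation of the thick part. The spine changes type when four points of the net become cocircular, that is, when it meets a nonmaximal facet. We place each point so as to stay a definite distance from these facets. In computational geometry this device is called protection \cite{BDG13}.

Now move the metric along a Weil--Petersson geodesic. Nothing happens to the spine near a point until the metric there has been distorted by a definite amount. Just before this occurs we replace the point.The velocity of the path is a holomorphic quadratic differential, so its size near a point is controlled by its local average. Unfolding these averages bounds the number of replacements by $\sqrt\chi$ times the length of the path. Twisting in thin collars is never seen, since no point is placed deep inside them.

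It remains to turn triangulations into pants decompositions. An ordering of the edges of a graph gives a piecewise linear version of the Morse functions of Hatcher and Thurston \cite{HT80}; compare \cite{LY24}, and the quadratic bound for shadows in \cite{CT08}. With arbitrary orderings, each replacement costs $O(\chi)$ elementary moves. To reduce this to $O(g+\log\chi)$ we borrow three ideas from the theory of data structures: Euler tours \cite{HK99}, random priorities \cite{SA96}, and tree-cotree decompositions \cite{Epp03}.

\subsection*{Organization of the paper.}
Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:nets} we introduce nets and show how to avoid nonmaximal facets. In \S\ref{sec:vary} we carry a net along a path of metrics. In \S\ref{sec:pants} we convert the resulting triangulations into a path in the pants graph. Theorem \ref{thm:main} is proved in \S\ref{sec:fixed}, and Theorem \ref{thm:uniform} and Corollary \ref{cor:growth} in \S\ref{sec:general}.

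\section{Pants decompositions and hyperbolic metrics}\label{sec:prelim}

\subsection*{Outline of this section.}
We recall the facts about the pants graph, the Weil--Petersson metric, and thin parts that are used later. We then define local moves on triangulations.

\subsection*{The pants graph.}
A simple closed curve is \emph{essential} if it bounds neither a disc nor a once-punctured disc. A pants decomposition is a maximal set of disjoint, essential, non-isotopic curves, taken up to isotopy. It has $\xi$ members. Two pants decompositions are adjacent in the pants graph if one is obtained from the other by replacing one curve by a curve that meets it minimally. The pants graph is connected \cite{HT80}.

\begin{lemma}\label{lem:four}
If $i(P,Q)\le4$ then $\dP(P,Q)\le C$.
\end{lemma}

\begin{proof}
Every curve of $P\setminus Q$ crosses $Q$, so there are at most four of them. The components of $S\setminus(P\cap Q)$ that are not pairs of pants thus belong to finitely many topological types. On each of them, Dehn--Thurston coordinates show that there are finitely many possibilities for $(P,Q)$ up to homeomorphism. The bound follows from connectivity of their pants graphs.
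\end{proof}

\subsection*{The Weil--Petersson completion.}
We normalize the Weil--Petersson norm of a harmonic Beltrami differential to be its $L^2$ norm for hyperbolic area. The next theorem is due to Masur \cite{Mas76}, Wolpert \cite{Wol03}, and Yamada \cite{Yam04}.

\begin{theorem}\label{thm:strata}
The Weil--Petersson completion of Teichm\"uller space is obtained by adding noded surfaces, and length functions extend continuously to it with values in $[0,\infty]$. The locus where a given multi-curve has length zero is convex. It is isometric to the Riemannian product of the completed Teichm\"uller spaces of the complementary subsurfaces.
\end{theorem}

Up to homeomorphism, an elementary move is one of two fixed moves on a once-punctured torus or a four-punctured sphere. Hence
\begin{equation}\label{eq:easy}
\dW(P,Q)\le C\,\dP(P,Q).
\end{equation}

\subsection*{Horizontal paths.}
Consider a smooth path in Teichm\"uller space, parametrized by $[0,1]$. Integrating the harmonic Beltrami differentials that represent its velocity gives a smooth family $\sigma_t$ of complete hyperbolic metrics of finite area on $S$. By Ahlfors's lemma, $\dot\sigma_t$ is the real part of an integrable holomorphic quadratic differential on $(S,\sigma_t)$; see \cite{Ahl61,Wol86}. We call such a family a \emph{horizontal path}.

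Write $|\dot\sigma_t|$ for the pointwise operator norm with respect to $\sigma_t$. It is bounded on $S\times[0,1]$, and its $L^2$ norm on $S$ is a universal multiple of the Weil--Petersson speed. Define the \emph{mass} of the path by
\[
M:=\int_0^1\!\!\int_S|\dot\sigma_t|\,dA_t\,dt .
\]
The area of $S$ is $2\pi\chi$. If the path has Weil--Petersson length $\ell$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
M\le C\sqrt\chi\,\ell .
\end{equation}
The mean value inequality for holomorphic functions gives, for every point $x$ in the universal cover of $(S,\sigma_t)$,
\begin{equation}\label{eq:mean}
|\dot\sigma_t|(x)\le C\int_{B(x,1)}|\dot\sigma_t|\,dA_t .
\end{equation}

\subsection*{Thin parts.}
Let $\iota$ denote the injectivity radius of a hyperbolic metric on $S$. It is a $1$-Lipschitz function. For $\varepsilon<\operatorname{arcsinh}1$, every component of $\{\iota<\varepsilon\}$ is an annulus about a simple closed geodesic or a neighborhood of a cusp, and has area at most $4\sinh\varepsilon$ \cite[Chapter 4]{Bus92}.

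Let $\Sb$ be the closed surface obtained by filling in the set $Z$ of punctures. A \emph{thin component} is a component of $\{\iota<1/2\}$, together with its puncture if it has one.

\subsection*{Triangulations and local moves.}
A \emph{triangulation} is a cell structure on $\Sb$ with triangular faces whose vertex set contains $Z$. Sides and corners of a triangle may be identified. Isotopies always fix $Z$.

A \emph{window} is an open subset of $\Sb$ that is either a disc containing at most one puncture or an annulus containing none. Thin components and embedded open balls in $S$ are windows.

\begin{definition}
Two triangulations differ by a \emph{local move of size $k$} if, after an isotopy, they agree outside the interior of a closed set $W$ with the following properties: $W$ is a union of at most $k$ closed triangles of each triangulation, it lies in a window, and its frontier contains no puncture.
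\end{definition}

Nothing is assumed about how the two triangulations meet inside $W$. For instance, they may differ by any power of a Dehn twist supported there.

\section{Nets and nonmaximal facets}\label{sec:nets}

\subsection*{Outline of this section.}
We attach triangulations to suitable finite subsets of a hyperbolic surface. We show that changing the subset near one point changes the triangulation by a local move. Finally, we show that a new point can always be placed far from all degenerate positions.

\subsection*{Nets and their spines.}
Fix $\rho:=10^{-3}$ and a hyperbolic metric on $S$.

\begin{definition}
A finite set $A\subset S$ is a \emph{net} if the following hold.
\begin{enumerate}
\item[(N1)] We have $\iota\ge1/20$ on $A$, and distinct points of $A$ are at least $\rho$ apart.
\item[(N2)] Every point $x$ with $\iota(x)>1/4$ satisfies $d(x,A)\le3\rho$.
\item[(N3)] No circle of radius at most $4\rho$ passes through four points of $A$, and no circle of radius exactly $4\rho$ passes through three.
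\end{enumerate}
\end{definition}

By (N1), the preimage $\widetilde A\subset\HH$ is $\rho$-separated, and $|A|\le C\chi$. The circles in (N3) lie in embedded balls, so they can be treated as circles in $\HH$.

The \emph{spine} of $A$ is the set of points with at least two shortest paths to $A$. By (N3) it is trivalent within distance $4\rho$ of $A$. A vertex of the spine at distance less than $4\rho$ from $A$ is the center of a circle through exactly three points of $A$, with none inside. We call the geodesic triangle spanned by these points a \emph{small triangle}. Let $K$ be the union of the closed small triangles, and set
\[
\Theta:=\{\iota\le\tfrac14+8\rho\}\cup Z .
\]
The set $\Theta$ is closed in $\Sb$, and each of its connected subsets lies in one thin component.

\begin{lemma}\label{lem:small}
The small triangles form a simplicial complex embedded in $S$, which meets $A$ only in its vertices. Moreover, $\Sb\setminus K\subset\Theta$.
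\end{lemma}

\begin{proof}
Enlarge $\widetilde A$ to a set $A^+\subset\HH$ by adding a maximal family of points at distance more than $8\rho$ from $\widetilde A$ and from each other. Then $A^+$ is separated and $8\rho$-dense. Its Delaunay cells therefore tile $\HH$ face to face; see for example \cite{DeB18}. Each cell is the convex hull of the points of $A^+$ on a circle of radius at most $8\rho$ with no point of $A^+$ inside.

No new point lies in the closed circumscribed disc of a lifted small triangle. So these lifts are Delaunay cells, and the first claim follows.

Suppose that $\iota(x)>1/4+8\rho$, and let $c$ be the circumcenter of a cell containing a lift of $x$. Then $\iota(c)>1/4$, so the circumradius is at most $3\rho$ by (N2). The vertices of the cell are within $6\rho$ of $\widetilde A$, and so they belong to $\widetilde A$. By (N3), the cell is a lift of a small triangle.
\end{proof}

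\subsection*{Completing the triangulation.}
A \emph{completion} of $A$ is a triangulation with vertex set $A\cup Z$ that contains every small triangle. The edges of $K$ are disjoint arcs, and each is determined by its two distinct endpoints. They therefore extend to an ideal triangulation of $(\Sb,A\cup Z)$, so completions exist.

\begin{lemma}\label{lem:bounded}
Let $T$ be a completion of a net. Every thin component, and every embedded open ball of radius at most $1/20$, contains at most $C$ closed triangles of $T$. The vertices of $T$ have degree at most $C$, and $T$ has at most $C\chi$ triangles.
\end{lemma}

\begin{proof}
Let $U$ be such a component or ball. Its $\rho$-neighborhood has area at most $C$, so by (N1) it contains at most $C$ vertices of $T$. Compactify $U$ to a sphere by adding one point for each end. Mark these points and the vertices in $U$.

A monogon or bigon without marked points inside would lie in $U$, and no such region is bounded by edges of a triangulation. So the edges of $T$ in $U$ are essential and pairwise non-isotopic on the marked sphere. The triangles in $U$ are thus faces of an ideal triangulation of a sphere with at most $C$ marked points. This proves the first claim.

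By Lemma \ref{lem:small}, a triangle at a vertex $v$ lies either in $B(v,9\rho)$ or in a thin component containing $v$. This bounds the degree. The last claim follows from Euler's formula.
\end{proof}

\begin{lemma}\label{lem:step}
Let $A$ and $A'$ be nets for the same metric that agree outside $B(p,4\rho)$, where $p\in A\cup A'$. Then every completion $T$ of $A$ differs from some completion $T'$ of $A'$ by a local move of size $C$.
\end{lemma}

\begin{proof}
Let $D$ be the closed ball of radius $12\rho$ about $p$. If a triangle is small for exactly one of the two nets, its closed circumscribed disc contains a point of $A\triangle A'$. So the triangle lies in $D$.

Let $K_0$ be the union of the triangles that are small for both nets. Let $V$ be the union of the components of $\Sb\setminus K_0$ that meet $D$. Then $V$ contains $A\triangle A'$, and it is a union of open cells of any completion of either net. Define $T'$ to agree with $T$ outside $V$ and with an arbitrary completion of $A'$ in $V$. This is a completion of $A'$.

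Put $W:=\overline V$. Its frontier lies in $K_0$, so it contains no puncture. By Lemma \ref{lem:small} we have $W\subset D\cup\Theta$, and $D\cup W$ is connected. If $\iota(p)>1/4+20\rho$, then $D$ misses $\Theta$, and so $W\subset D\subset B(p,13\rho)$. Otherwise $\iota\le1/4+32\rho<1/2$ on $D$, and $D\cup W$ lies in one thin component. In both cases $W$ lies in a window, and Lemma \ref{lem:bounded} bounds its number of triangles in $T$ and in $T'$.
\end{proof}

\subsection*{Avoiding nonmaximal facets.}
The next lemma plays the part of \cite[Proposition 3.1]{AC22}. There, degenerate spines are shown to be rare. Here we only need room to avoid them.

\begin{lemma}\label{lem:protect}
There is a universal $\eta\in(0,\rho/10)$ with the following property. For every $\rho$-separated set $F\subset\HH$ and every $x\in\HH$, there is a point $y\in B(x,\rho)$ such that:
\begin{enumerate}
\item no circle of radius at most $4\rho$ passes within $\eta$ of $y$ and of three points of $F$;
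\item no circle of radius $4\rho$ passes within $\eta$ of $y$ and of two points of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the claim fails for $\eta_j\to0$ and sets $F_j$. Applying isometries, we may take $x$ to be fixed. Only points within $10\rho$ of $x$ matter, and there are boundedly many of them. We may therefore assume that the $F_j$ converge to a finite $\rho$-separated set $F$.

Three distinct points lie on at most one circle, and two distinct points lie on at most two circles of radius $4\rho$. Choose $y\in B(x,\rho)$ on none of the finitely many circles determined in this way by $F$. For each $j$, some circle violates (1) or (2) for $y$, $F_j$, and $\eta_j$. A subsequence of these circles converges to one of the excluded circles, and the limit passes through $y$. This is a contradiction.
\end{proof}

\section{Variation of spines}\label{sec:vary}

\subsection*{Outline of this section.}
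We carry a net along a horizontal path, replacing each point once the metric near it has changed by a fixed amount. We show that the small triangles persist between replacements, and then count the replacements. The outcome is the following.

\begin{proposition}\label{prop:follow}
Let $\sigma_t$ be a horizontal path of mass $M$. There are triangulations $T_0,\dots,T_m$, with $m\le C(M+\chi)$, such that consecutive ones differ by a local move of size $C$. Each $T_i$ is a completion of a net for some $\sigma_t$, with $t=0$ for $T_0$ and $t=1$ for $T_m$.
\end{proposition}

\subsection*{Adding points.}
Write $\iota_t$ and $d_t$ for the injectivity radius and distance of $\sigma_t$. Given a finite set $A$, call a point $x$ \emph{vacant} at time $s$ if
\[
\iota_s(x)\ge1/4\qquad\text{and}\qquad d_s(x,A)\ge3\rho .
\]
Suppose that $A$ satisfies (N1) for $\sigma_s$. To \emph{fill} $x$, apply Lemma \ref{lem:protect} to $\widetilde A$ and a lift of $x$, and add the projection $p$ of the resulting point to $A$. The new point has $\iota_s(p)\ge1/4-\rho$ and is at least $2\rho$ from the old ones.

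Let $B_p$ be the embedded $\sigma_s$-ball of radius $1/10$ about $p$, regarded as a fixed subset of $S$. The \emph{clock} of $p$ is
\[
c_p(t):=\int_s^t\sup_{B_p}|\dot\sigma_u|\,du .
\]
As long as $c_p(t)\le\eta$, the metrics $\sigma_s$ and $\sigma_t$ are $e^\eta$-bi-Lipschitz on $B_p$.

\subsection*{Spines persist.}
The following is a local counterpart of \cite[Lemma 4.1]{AC22}.

\begin{lemma}\label{lem:persist}
Suppose that $A$ has been built by filling vacant points and removing points. If the clocks of all points of $A$ are at most $\eta$ at time $t$, then $A$ satisfies \textup{(N1)} and \textup{(N3)} for $\sigma_t$.
\end{lemma}

\begin{proof}
Let $p\in A$ have been added at time $s$. A path from $p$ that leaves $B_p$ has $\sigma_t$-length at least $e^{-\eta}/10$. Hence $\iota_t(p)\ge1/20$, and every point of $A$ added before $p$ is at $\sigma_t$-distance at least $2\rho e^{-\eta}\ge\rho$ from $p$. This gives (N1).

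Suppose that a $\sigma_t$-circle with center $c$ and radius $r\le4\rho$ violates (N3). Among the three or four offending points, let $p$ be the one added last, say at time $s$. The others were present when $p$ was added.

These points and $c$ lie in the $\sigma_s$-ball of radius $9\rho$ about $p$. Shortest paths between them, for either metric, stay in $B_p$. So the $\sigma_s$-distance from $c$ to each offending point differs from $r$ by at most $(e^\eta-1)r<\eta$. Lifting $B_p$ to $\HH$, we obtain a circle that was excluded when $p$ was chosen.
\end{proof}

\subsection*{Counting replacements.}
We can now run the construction.

\begin{proof}[Proof of Proposition \ref{prop:follow}]
At time $0$, start with the empty set and fill vacant points until none is left. This terminates by (N1) and gives a net $A$. Let $T_0$ be a completion.

Keep $A$ fixed and let time run until a vacant point appears or a clock reaches $\eta$. This takes positive time, because the set of $(x,t)$ with $\iota_t(x)\ge1/4$ is compact. By continuity, (N2) still holds at the stopping time. Now perform the following \emph{steps}.
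\begin{enumerate}
\item[(a)] While there is a vacant point, fill one. Each filling is one step.
\item[(b)] While some point $p$ has clock $\eta$, remove $p$ and then fill vacant points until none is left. Each removal, together with the fillings that follow it, is one step.
\end{enumerate}
Then let time run again, and continue in this way up to $t=1$. By Lemma \ref{lem:persist}, the set $A$ is a net whenever we are not in the middle of a step.

We first follow the triangulations. In (b) there are no vacant points before $p$ is removed, so the new points lie in $B(p,4\rho)$. Thus Lemma \ref{lem:step} applies to steps of both kinds, and each step changes the completion by a local move of size $C$.

Between stopping times, consider the set of times at which a given triple spans a small triangle. It is open, since by (N3) all other points of $A$ lie strictly outside the circumscribed circle. It is closed, since by (N3) the circumradius cannot reach $4\rho$. So the same triples span small triangles throughout, and $K$ moves by an isotopy fixing $A$. We extend this isotopy to $\Sb$ and use it to carry the completion along.

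It remains to count the steps. At time $t$, each $B_p$ lies in the $\sigma_t$-ball of radius $1/5$ about $p$. Choose a lift $\tilde p$ of each $p\in A$. Averaging by \eqref{eq:mean} and unfolding, we get
\[
\begin{aligned}
\sum_{p\in A}\sup_{B_p}|\dot\sigma_t|
&\le C\sum_{p\in A}\int_{B(\tilde p,2)}|\dot\sigma_t|\,dA_t\\
&=C\int_S\#\big(\widetilde A\cap B(\tilde x,2)\big)\,|\dot\sigma_t|(x)\,dA_t(x)
\le C\int_S|\dot\sigma_t|\,dA_t .
\end{aligned}
\]
The last inequality holds because $\widetilde A$ is $\rho$-separated. Integrating in time, all clocks together advance by at most $CM$. So at most $CM/\eta$ points are ever removed. Since $|A|\le C\chi$ at all times, at most $CM/\eta+C\chi$ points are ever added. The construction therefore reaches $t=1$ after at most $C(M+\chi)$ steps.
\end{proof}

\section{From triangulations to pants decompositions}\label{sec:pants}

\subsection*{Outline of this section.}
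This section is purely topological. We attach a pants decomposition to a graph with ordered edges and study how it depends on the graph and the order. We then choose orders for which a local move costs only $O(g+\log\chi)$ elementary moves.

\subsection*{Ordered graphs.}
A graph $G\subset\Sb$ is \emph{cellular} if its vertex set contains $Z$ and its complementary regions are open discs. Fix a linear order $\prec$ on its edges. Let $N_j$ be a regular neighborhood of the union of all vertices and the first $j$ edges, chosen so that $N_{j-1}\subset\operatorname{int}N_j$.

The curves in the boundaries $\partial N_j$ are disjoint. They cut $S$ into discs, once-punctured discs, annuli, and pairs of pants. An essential curve disjoint from all of them is therefore isotopic to one of them. So their essential isotopy classes form a pants decomposition, which we denote by $P(G,\prec)$.

\begin{lemma}\label{lem:swap}
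Let $e$ and $f$ be consecutive edges, and let $F$ be the graph formed by all vertices and all edges that precede both. Swapping $e$ and $f$ moves $P(G,\prec)$ a distance at most $C$. It does not change $P(G,\prec)$ in either of the following cases:
\begin{enumerate}
\item $F$ is cellular;
\item no component of $F$ meets both $e$ and $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only one of the $N_j$ changes, from a neighborhood of $F\cup e$ to a neighborhood of $F\cup f$. Draw the second slightly thicker than the first. Their boundaries then cross in four points, two at each end of $e$, and miss all the other boundaries. So Lemma \ref{lem:four} applies.

In case (1), both boundaries consist of inessential curves. In case (2), every component of $F\cup e$ or of $F\cup f$ is a component of $F$ or of $F\cup e\cup f$. So the neighborhood that changes contributes no curve of its own.
\end{proof}

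In particular, any two orders on a graph with $N$ edges give pants decompositions at distance at most $CN^2$.

\begin{lemma}\label{lem:replace}
Let $G$ and $G'$ be cellular graphs that agree outside the interior of a compact subsurface $R$. Assume that $R$ is a union of faces of each graph and lies in a window. Let $\prec$ and $\prec'$ be orders that list the edges in $R$ first and agree on the remaining edges. Then $P(G,\prec)=P(G',\prec')$.
\end{lemma}

\begin{proof}
Once all edges in $R$ have been listed, corresponding neighborhoods for $G$ and $G'$ differ only by discs removed from the faces in $R$. These neighborhoods thus give the same set $\Delta$ of essential curves. An essential curve from an earlier neighborhood is isotopic into the window. The window contains at most one essential class $\alpha$. Each of the two pants decompositions is therefore $\Delta$ or $\Delta\cup\{\alpha\}$. Both have $\xi$ members, so they are equal.
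\end{proof}

\subsection*{Thickened triangulations.}
Given a triangulation $T$, thicken each vertex to a disc and each edge to a rectangle, so that the triangles shrink to hexagons. Shift the disc of each puncture slightly, so that the puncture becomes one of its corners. The sides of all these faces form a trivalent cellular graph $G(T)$, which has nine edges for every triangle of $T$. If $W$ is a subcomplex of $T$, the faces that correspond to the cells of $W$ form a regular neighborhood $R(W)$ of $W$.

Suppose that $T$ and $T'$ have degrees at most $k$ and differ by a local move of size $k$ supported on $W$. Every puncture in $W$ is an interior point. We can therefore draw $G(T')$ so that it agrees with $G(T)$ outside the interior of $R=R(W)$. After an isotopy $R$ lies in a window, and it contains $O_k(1)$ edges of each graph.

\begin{proposition}\label{prop:convert}
Let $T_0,\dots,T_m$ be triangulations with at most $N$ triangles and with degrees at most $k$. Suppose that consecutive ones differ by a local move of size $k$. Then, for any orders $\prec$ on $G(T_0)$ and $\prec'$ on $G(T_m)$,
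\[
\dP\big(P(G(T_0),\prec),\,P(G(T_m),\prec')\big)=O_k\big(m(g+\log N)+N^2\big).
\]
\end{proposition}

\begin{proof}
Write $G_i:=G(T_i)$, and let $R_i$ be the subsurface in which $G_i$ and $G_{i+1}$ differ. We identify the edges of these two graphs that are not contained in $R_i$. All other edges are regarded as distinct.

\emph{Choosing subgraphs.}
Let $\tau_i$ be a spanning tree of the $1$-skeleton of $T_i$. The discs of all vertices and the rectangles of the edges of $\tau_i$ together form a disc. Its boundary $H_i$ is a cycle in $G_i$ that passes through every vertex.

Delete the edges dual to $H_i$ from the dual graph of $G_i$, and choose a maximal forest in what remains. This forest has two components, one on each side of $H_i$. Let $L_i$ be the set of edges of $G_i$ that are neither in $H_i$ nor dual to an edge of the forest. The complement of $H_i\cup L_i$ consists of two open discs. Hence $H_i\cup L_i$ is cellular, and Euler's formula gives $|L_i|=2g$. Each edge of $G_i$ now has one of three \emph{types}: it is in $H_i$, in $L_i$, or in neither.

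We make these choices so that only $O_k(1)$ edges change type from $G_i$ to $G_{i+1}$. Suppose that two graphs have a common subgraph omitting at most $r$ edges of each. Restrict a maximal forest of the first to this subgraph, and extend it to a maximal forest of the second. This removes at most $r$ edges and adds at most $2r$. Apply this first to $\tau_i$. Each change to $\tau_i$ affects four edges of the cycle, so $H_i$ and $H_{i+1}$ differ in $O_k(1)$ edges. Then apply it to the dual forests.

\emph{Choosing orders.}
Having fixed all of these choices, give every edge an independent label, uniformly distributed in $[0,1]$. Let $\prec_i$ list the edges of $H_i$, then those of $L_i$, and then the rest, each group by increasing label. Put $P_i:=P(G_i,\prec_i)$. We claim that
\begin{equation}\label{eq:expect}
\mathbb E\,\dP(P_i,P_{i+1})=O_k(g+\log N).
\end{equation}

Let $E$ consist of the edges of $G_i$ that lie in $R_i$ or change type. Then $|E|=O_k(1)$, and $E$ does not depend on the labels. Move the edges of $E$ to the front of $\prec_i$ by swaps, starting with the earliest and preserving their relative order. Consider a swap that moves $e\in E$ past $f\notin E$. There are three cases.
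\begin{itemize}
\item If $f\notin H_i\cup L_i$, then all of $H_i\cup L_i$ precedes both edges. By Lemma \ref{lem:swap}(1), the swap has no effect.
\item There are at most $2g|E|$ swaps with $f\in L_i$.
\item If $f\in H_i$, every edge preceding both is in $E$ or is an edge of $H_i$ with smaller label than $f$. By Lemma \ref{lem:swap}(2), the swap has no effect unless such edges join $f$ to $e$. In that case, follow a joining path from $f$ until it first reaches an endpoint of an edge of $E$. We see that $f$ has the largest label on an arc of $H_i$ that starts at such an endpoint and ends with $f$.
\end{itemize}

In the last case there are at most $2|E|$ starting points and two directions. The $j$-th edge in a given direction has the largest label so far with probability $1/j$. So the expected number of swaps of this kind that have an effect is $O_k(\log N)$.

With at most $|E|^2$ further swaps, put the edges in $R_i$ first and the other edges of $E$ next, by increasing label. Treat $\prec_{i+1}$ in the same way. The two resulting orders satisfy the hypotheses of Lemma \ref{lem:replace}, so they give the same pants decomposition. Lemma \ref{lem:swap} now yields \eqref{eq:expect}.

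Summing over $i$, some choice of labels satisfies $\dP(P_0,P_m)=O_k(m(g+\log N))$. Passing from $\prec$ to $\prec_0$ and from $\prec_m$ to $\prec'$ costs at most $CN^2$ more.
\end{proof}

\section{Comparing distances: a fixed surface}\label{sec:fixed}

\subsection*{Outline of this section.}
We combine Propositions \ref{prop:follow} and \ref{prop:convert} to prove Theorem \ref{thm:main}. The only missing ingredient is that a very short pants decomposition can be read off from a net.

\subsection*{Recovering short curves.}

\begin{lemma}\label{lem:ends}
Suppose that every curve of a pants decomposition $P$ has length less than $\rho$, and let $T$ be a completion of a net. Then $P=P(G(T),\prec)$ for some order $\prec$.
\end{lemma}

\begin{proof}
By (N1) we have $\iota\ge1/20-8\rho>\rho$ on $K$. So the geodesic representative of $\alpha\in P$ misses $K$. Let $W_\alpha$ be the closure of the component of $\Sb\setminus K$ that contains it. This is a subcomplex of $T$. By Lemma \ref{lem:small}, it lies in the thin component with core $\alpha$.

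The subsurfaces $R(W_\alpha)$ are thus pairwise disjoint. Each is isotopic to a subsurface of an annulus that contains the core $\alpha$, so each has a boundary curve isotopic to $\alpha$. List the edges in these subsurfaces first. Then $P(G(T),\prec)$ contains $P$, and hence equals it.
\end{proof}

\subsection*{Proof of the main theorem.}
Say that a horizontal path \emph{joins} $P$ to $Q$ if the curves of $P$ have length less than $\rho$ for $\sigma_0$, and those of $Q$ have length less than $\rho$ for $\sigma_1$. We prove a slightly stronger statement, in which mass replaces Weil--Petersson length.

\begin{theorem}\label{thm:mass}
If a horizontal path of mass $M$ joins $P$ to $Q$, then
\[
\dP(P,Q)\le C(g+\log\chi)\,M+C\chi^2 .
\]
\end{theorem}

\begin{proof}
Take the triangulations $T_0,\dots,T_m$ from Proposition \ref{prop:follow}. By Lemma \ref{lem:bounded}, they have at most $C\chi$ triangles and degrees at most $C$. By Lemma \ref{lem:ends}, suitable orders on $G(T_0)$ and $G(T_m)$ give $P$ and $Q$. Since $g+\log\chi\ge\log2$, Proposition \ref{prop:convert} gives
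\[
\dP(P,Q)\le C(M+\chi)(g+\log\chi)+C\chi^2 .
\]
Finally, $g+\log\chi\le2\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality is \eqref{eq:easy}. By Theorem \ref{thm:strata}, there are horizontal paths joining $P$ to $Q$ whose lengths are arbitrarily close to $\dW(P,Q)$. Apply Theorem \ref{thm:mass} and \eqref{eq:CS} to them.
\end{proof}

\section{Comparing distances: all surfaces at once}\label{sec:general}

\subsection*{Outline of this section.}
We show that pants decompositions with many different curves are far apart. This lets us absorb the dependence on the surface and prove Theorem \ref{thm:uniform}. We end with the examples needed for Corollary \ref{cor:growth}.

\subsection*{Opening many curves.}

\begin{lemma}\label{lem:far}
If $P$ and $Q$ have no curve in common, then $\sqrt\chi\le C\,\dW(P,Q)$.
\end{lemma}

\begin{proof}
Let a horizontal path of mass $M$ join $P$ to $Q$. Each $\alpha\in P$ crosses a curve of $Q$. By the collar lemma, its length $\ell_\alpha$ exceeds $1$ at time $1$. So $\ell_\alpha$ crosses the interval $[1/2,1]$.

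While $\ell_\alpha$ is in this interval, the $1$-neighborhood $U_\alpha(t)$ of its geodesic lies in the standard collar. A unit ball in $\HH$ centered on a lift of the geodesic covers each point of $U_\alpha(t)$ at most five times. The first variation of length and \eqref{eq:mean} give
\[
\Big|\frac{d\ell_\alpha}{dt}\Big|\le\frac12\int_\alpha|\dot\sigma_t|\,ds\le C\int_{U_\alpha(t)}|\dot\sigma_t|\,dA_t .
\]
The collars of the curves of $P$ are disjoint. Integrating in time and summing over $\alpha$, we get $\xi/2\le CM$. Now use $\chi\le2\xi$ and \eqref{eq:CS}, and let the length of the path tend to $\dW(P,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $S_1,\dots,S_r$ be the components of $S\setminus(P\cap Q)$ that are not pairs of pants, regarded as punctured surfaces. Let $\chi_j$ and $\xi_j$ be their invariants. Let $p_j$ and $d_j$ be the pants and Weil--Petersson distances between the restrictions of $P$ and $Q$ to $S_j$. Elementary moves in $S_j$ are elementary moves in $S$. Together with Theorem \ref{thm:strata}, this gives
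\[
\dP(P,Q)\le\sum_j p_j,\qquad \dW(P,Q)^2=\sum_j d_j^2,\qquad k=\sum_j\xi_j .
\]
The restrictions have no curve in common, so $\chi_j\le Cd_j^2$ by Lemma \ref{lem:far}. Theorem \ref{thm:main} then gives
\[
p_j\le C\chi_j^{3/2}d_j+C\chi_j^2\le C\chi_j^{3/2}d_j .
\]
Since $\chi_j\le2\xi_j$, the Cauchy--Schwarz inequality yields
\[
\dP(P,Q)\le C\Big(\sum_j\chi_j^3\Big)^{1/2}\dW(P,Q)\le Ck^{3/2}\,\dW(P,Q).
\]
Since $\xi_j\le\frac32\chi_j$, we also have $k\le C\,\dW(P,Q)^2$. The second inequality follows.
\end{proof}

\subsection*{Products of Farey graphs.}
For the lower bound we use the following theorem of Taylor and Zupan.

\begin{theorem}[\cite{TZ16}]\label{thm:TZ}
Let $\mu$ be a multi-curve that cuts $S$ into pairs of pants, one-holed tori, and four-holed spheres. The pants decompositions containing $\mu$ span a product of Farey graphs, which is totally geodesic in the pants graph.
\end{theorem}

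\begin{proof}[Proof of Corollary \ref{cor:growth}]
The upper bound follows from Theorem \ref{thm:main}.

In a pants decomposition, each curve shares a pair of pants with at most four others. We can therefore choose $r\ge\xi/5$ curves, no two of which share a pair of pants. The remaining curves form a multi-curve $\mu$ as in Theorem \ref{thm:TZ}, with $r$ Farey factors.

Given $D\ge1$, choose $P,Q\supset\mu$ at distance $D$ in every factor. Then $\dP(P,Q)=rD$. By Theorem \ref{thm:strata} and \eqref{eq:easy}, we have $\dW(P,Q)\le C\sqrt r\,D$. Letting $D\to\infty$ gives $\kappa(S)\ge C^{-1}\sqrt r$, and $r\ge\chi/10$.
\end{proof}

\begin{remark}
The same examples with $D=1$ show that the exponent $4$ in Theorem \ref{thm:uniform} cannot be lowered below $2$. In particular, no linear bound holds uniformly over all surfaces.
\end{remark}

\end{document}
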